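\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\bar\alpha}
\newcommand{\dr}{\dv_{\varrho}}
\newcommand{\dz}{\partial_z^{*}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Soundproof limits]{Soundproof limits of a stratified atmosphere, and the exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Euler equations with gravity in a slab, for a Mach number $\eps$ and a stratification of strength $\sigma\gg\eps^2$. Sound, internal waves and advection then have three distinct time scales. We prove uniform existence on the advective time scale when $\sigma\le\eps^{2/3}$. We justify the pseudo-incompressible and anelastic models when $\sigma\ll\eps^{2/3}$, as predicted formally by Klein, Achatz, Bresch, Knio and Smolarkiewicz. The data may contain acoustic and internal waves of order one; the walls are assumed isentropic and almost free of shear. The pseudo-incompressible approximation fails when $\sigma\ge\eps^{2/3}$.
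\end{abstract}
\maketitle

\section{Introduction}

An ideal gas moving under gravity is described by its velocity $u=(v,w)\in\mathbb R^2\times\mathbb R$, its Exner pressure $\pi$ and the inverse $\alpha$ of its potential temperature. With lengths comparable to the pressure scale height, and time measured in advection times, the Euler equations are
\begin{equation}\label{phys}
\left\{\begin{aligned}
&D_t\pi+(\gamma-1)\pi\dv u=0,\\
&\alpha D_tu+\eps^{-2}(\nabla\pi+\alpha e_3)=0,\\
&D_t\alpha=0,
\end{aligned}\right.
\qquad D_t=\partial_t+u\cdot\nabla,
\end{equation}
where $\eps$ is the Mach number. The space variable $(x,z)$ ranges over $\mathbb D=\mathbb T^2\times(0,1)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $w=0$ on the walls $\Gamma=\partial\mathbb D$.

In meteorology, \eqref{phys} is commonly replaced by a \emph{soundproof} model, such as the anelastic model of Lipps and Hemler \cite{LH} or the pseudo-incompressible model of Durran \cite{D}. Let $\sigma$ be the relative variation of the background potential temperature. The classical derivation of Ogura and Phillips \cite{OP} requires $\sigma=O(\eps^2)$, which means less than one kelvin across the troposphere. For realistic values, $\sigma\gg\eps^2$, internal waves are much faster than advection and much slower than sound. The soundproof models are then themselves singular, so that one has to compare two families of oscillating solutions.

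Klein, Achatz, Bresch, Knio and Smolarkiewicz \cite{K} compared the internal modes of the linearized equations. They predicted that both models are valid on the advective time scale as long as $\sigma\ll\eps^{2/3}$. The purpose of this paper is to prove this prediction for the nonlinear equations.

The closest rigorous result is due to Bresch, Klein and Liu \cite{BKL}. It concerns a ``low stratification'' variant in a periodic box, where the large operators have constant coefficients at leading order. Constant coefficients are also assumed in the theory of three-scale limits of \cite{CJS} and in the low Froude number limit of \cite{EM}. Anelastic limits with a variable background, but without fast internal waves, are justified in \cite{M,FMNS,BM}; see also \cite{OW} for the viscous case. To our knowledge, a uniform time of existence was not known in the regime of \cite{K}, either for \eqref{phys} or for the soundproof models. The difficulty caused by a variable buoyancy frequency is already present for incompressible fluids, see \cite{DLS,F}.

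\subsection{The equations}
Fix a profile $N(z)$ and a constant $\pi_*$, and set
\[
\ab=1-\sigma\int_0^zN^2,\quad \bar\pi=\pi_*-\int_0^z\ab,\quad
c^2=(\gamma-1)\bar\pi,\quad \varrho=\bar\pi^{1/(\gamma-1)}.
\]
The period of the internal waves is of order $\delta$, where
\begin{equation}\label{param}
\delta=\eps/\sqrt\sigma,\qquad\kappa=\sqrt\sigma=\eps/\delta .
\end{equation}
Write $\pi=\bar\pi+\eps p$, $\alpha=\ab-\sigma\delta b$ and $\dr u=\varrho^{-1}\dv(\varrho u)$. Since $c^2\varrho'/\varrho=\bar\pi'$, System \eqref{phys} is equivalent to the following system for $U=(p,u,b)$:
\begin{equation}\label{E}
\left\{\begin{aligned}
&D_tp+\eps^{-1}c^2\dr u=-(\gamma-1)p\dv u,\\
&\alpha D_tu+\eps^{-1}\nabla p=\delta^{-1}b\,e_3,\\
&D_tb+\delta^{-1}N^2w=0 .
\end{aligned}\right.
\end{equation}
The pseudo-incompressible model, in which again $\alpha=\ab-\sigma\delta b$, is
\begin{equation}\label{PI}
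\dv(\varrho u)=0,\quad \alpha D_tu+\nabla q=\delta^{-1}b\,e_3,\quad D_tb+\delta^{-1}N^2w=0 .
\end{equation}
The anelastic model, in which the potential temperature is $(1+\sigma\delta b)/\ab$, is
\begin{equation}\label{AN}
\dv(\ab\varrho u)=0,\quad D_tu+\nabla q=\delta^{-1}b\,e_3,\quad
D_tb+\frac{N^2}{\delta\ab}(1+\sigma\delta b)w=0 .
\end{equation}
In all cases $w=0$ on $\Gamma$. For \eqref{PI} and \eqref{AN} we put $p=0$ and $U=(0,u,b)$.

\subsection{Assumptions}
\begin{itemize}
\item[(H1)] We have $\gamma>1$ and $\pi_*>1$, and $N\in C^\infty([0,1])$ is positive. The parameters $\delta,\sigma$ lie in $(0,1]$, and $\sigma$ is so small that $\ab\ge1/2$.
\item[(H2)] The initial data satisfy $\nm{U_0}_{H^3}\le M_0$ and
\[
w_0=b_0=0\ \text{ on }\Gamma,\qquad \nm{\partial_zv_0}_{H^{3/2}(\Gamma)}\le M_0(\delta+\sigma).
\]
\item[(H3)] For \eqref{E}, the values of $\partial_tw$ and $\partial_t^2w$ computed from the equations at $t=0$ vanish on $\Gamma$. For \eqref{PI} and \eqref{AN}, $u_0$ satisfies the divergence constraint.
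\end{itemize}

\begin{remark}
Condition (H3) is necessary for the existence of an $H^3$ solution. For \eqref{E}, it follows from (H2) when $p_0=0$ and $\dr u_0=0$. Thus finite superpositions of the internal modes of \eqref{PI} are admissible. So are all smooth data supported away from the walls, which in general carry sound of order one.

The wall conditions in (H2) are a real restriction. Neither can simply be dropped from Theorem~\ref{T1} (see Remark~\ref{walls}), but we do not claim that the condition on the shear is optimal.
\end{remark}

\subsection{Main results}
Set $\Lambda=\max(1,\sigma/\delta)$. Note that $\sigma/\delta=\sigma^{3/2}/\eps$, so that $\Lambda=1$ exactly when $\sigma\le\eps^{2/3}$.

\begin{theorem}\label{T1}
For every $M_0$ there are positive constants $T,M,\delta_0,\sigma_0$ with the following property. Assume (H1)--(H3), $\delta\le\delta_0$ and $\sigma\le\sigma_0$. Then each of the systems \eqref{E}, \eqref{PI}, \eqref{AN} has a unique solution $U\in C^0([0,T/\Lambda];H^3)$, and
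\begin{equation}\label{bound}
\nm{U}_{H^2}+\nm{\nabla_xU}_{H^2}+\delta\nm{U}_{H^3}+\nm{p}_{H^3}\le M\quad\text{on }[0,T/\Lambda].
\end{equation}
In particular $U$ is uniformly bounded in $W^{1,\infty}(\mathbb D)$.
\end{theorem}

Let $\PP$ be the orthogonal projector of $L^2(\varrho\ab\,dx\,dz)$ onto the fields such that $\dr u=0$ and $w|_\Gamma=0$. The acoustic part of $U$ is $(p,u-\PP u)$.

\begin{theorem}\label{T2}
For every $M_0$ there are positive constants $T,C,\delta_0$ such that the following holds for $\sigma\le\delta\le\delta_0$. Let $U$ solve \eqref{E} under (H1)--(H3). Let $(u^\flat,b^\flat)$ solve \eqref{PI} with data $(\PP u_0,b_0)$, or \eqref{AN} with data $(\ab^{-1}\PP u_0,b_0)$. Then these solutions exist on $[0,T]$, and on this interval
\begin{align}
\nm{(\PP u-u^\flat,\,b-b^\flat)}_{L^2}&\le C\Bigl(\sqrt\sigma+\frac{\sigma^{3/2}}{\eps}\Bigr),\label{err1}\\
\nm{(p,\,u-\PP u)}_{L^2}&\le C\Bigl(\nm{(p_0,u_0-\PP u_0)}_{L^2}+\sqrt\sigma+\frac{\sigma^{3/2}}{\eps}\Bigr).\label{err2}
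\end{align}
\end{theorem}

For $\sigma=\eps^\mu$ with $2/3<\mu<2$, the error in \eqref{err1} is $O(\eps^{\mu/2}+\eps^{3\mu/2-1})$. By interpolation with \eqref{bound}, it also tends to zero in $L^\infty$. The exponent $2/3$ cannot be lowered, and the endpoint is excluded.

\begin{theorem}\label{T3}
There are $b_0\in C_0^\infty(\mathbb D)$ and positive constants $T,c_1,\sigma_1$ such that, whenever $\eps^{2/3}\le\sigma\le\sigma_1$, the solutions of \eqref{E} and \eqref{PI} with data $(0,0,b_0)$ exist up to the time $t_*=T\delta/\sigma\le T$ and satisfy
\[
\nm{(\PP u-u^\flat,\,b-b^\flat)(t_*)}_{L^2}\ge c_1 .
\]
\end{theorem}

The scheme of the proof is that of Alazard \cite{A}, which builds on M\'etivier and Schochet \cite{MS} (see \cite{A05} for walls). One differentiates with time derivatives, because they commute with the large terms. Space derivatives are then recovered from the equations and a weighted div--curl estimate. The unknowns multiplied by the small parameter are slow, and are kept one derivative smoother. Large terms which remain are absorbed by correctors of the form $\nabla\Delta^{-1}(\cdot)$.

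This handles sound, since $\eps\partial_t$ acts on it as an operator of order one. On internal waves, however, $\delta\partial_t$ has the symbol $\pm iN|\xi_x|/|\xi|$, which is of order zero. We therefore run the argument backwards and use time \emph{primitives}. On solutions, $\Delta_x(\delta\partial_t)^{-2}$ acts as a differential operator of order two, which controls the internal waves.

The walls prevent us from iterating this operator, and $H^2$ does not control the Lipschitz norm. We gain one more derivative along vector fields that are almost tangent to the isentropic surfaces. This last device is in the spirit of isopycnal coordinates \cite{F} and of striated regularity \cite{Ch}.

\section{Preliminaries}

We gather here the estimates that do not involve the evolution.

\smallskip\noindent\textbf{Notation.}
Constants implied by $\lesssim$ depend only on $\gamma,\pi_*,N$. We set $n=N^{-2}$ and $\dz f=\varrho^{-1}\partial_z(\varrho f)$, so that $\dr u=\dv_xv+\dz w$.

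\subsection{Nonlinear estimates}
For $k=0,1,2$ define
\[
\nm{f}_{Y^k}=\nm{f}_{H^k}+\nm{\nabla_xf}_{H^k}+\delta\nm{\partial_zf}_{H^k}.
\]
Thus $\delta\nm f_{H^{k+1}}\lesssim\nm f_{Y^k}\lesssim\nm f_{H^{k+1}}$.

\begin{lemma}\label{prod}
Uniformly in $\delta\in(0,1]$,
\begin{gather}
\nm f_{L^\infty}+\nm f_{H^{3/2}(\Gamma)}\lesssim\nm f_{Y^1},\label{p1}\\
\nm{fg}_{L^2}\lesssim\nm f_{H^1}\nm g_{Y^0},\qquad
\nm{fg}_{Y^0}\lesssim\nm f_{Y^1}\nm g_{Y^0}.\label{p2}
\end{gather}
The spaces $Y^1$ and $Y^2$ are algebras, and smooth functions act boundedly on their bounded sets.
\end{lemma}

\begin{proof}
The trace theorem gives $\sup_z\nm{f(\cdot,z)}_{H^{1/2}(\mathbb T^2)}\lesssim\nm f_{H^1}$. Applying this to $f$ and $\nabla_xf$ proves \eqref{p1}, because $H^{3/2}(\mathbb T^2)\subset L^\infty$. Since $H^{1/2}(\mathbb T^2)\subset L^4$, the first part of \eqref{p2} follows from
\[
\nm{fg}_{L^2}\le\nm f_{L^\infty_zL^4_x}\nm g_{L^2_zL^4_x}.
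\]
Let $\partial$ be one of $\partial_{x_1},\partial_{x_2},\delta\partial_z$. In $\partial(fg)=f\partial g+g\,\partial f$, we estimate the first term by \eqref{p1} and the second by the inequality just proved. This gives the rest of \eqref{p2}. The last assertions follow in the same way from the Leibniz and chain rules.
\end{proof}

We also use the following consequence of Friedrichs' commutator lemma. If $u$ is Lipschitz and tangent to $\Gamma$, $f\in C^0_tL^2$, $D_tf\in L^\infty_tL^2$ and $a=a(z)$ is smooth, then
\begin{equation}\label{transport}
\frac d{dt}\int af^2=2\int af\,D_tf+\int\dv(au)f^2 .
\end{equation}

\subsection{Elliptic estimates}
The classical div--curl estimate \cite{BB} and interpolation give, if $w|_\Gamma=0$ and $k=0,1,2$,
\begin{equation}\label{divcurl}
\nm u_{H^{k+1}}\lesssim\nm{\dr u}_{H^k}+\nm{\curl(\ab u)}_{H^k}+\nm u_{L^2}.
\end{equation}
For a vector field $F\in L^2$, define $KF\in H^1$ by
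\[
\int\varrho\ab^{-1}(\nabla KF-F)\cdot\nabla\psi=0\quad\forall\psi\in H^1,\qquad\int\varrho c^{-2}KF=0 .
\]
Then $\PP u=u-\ab^{-1}\nabla K(\ab u)$, and $K\nabla g-g$ is constant.

For a function $g$, let $Rg=\ab^{-1}\nabla\varphi$, where $\varphi$ solves the Neumann problem
\[
c^2\dr(\ab^{-1}\nabla\varphi)=g-\frac{\int\varrho c^{-2}g}{\int\varrho c^{-2}},\qquad\partial_z\varphi|_\Gamma=0 .
\]
Then $R1=0$, and $u-\PP u=R(c^2\dr u)$ if $w|_\Gamma=0$. The operators $K$ and $R$ map $H^k$ to $H^{k+1}$, and $\PP$ is bounded on $H^k$, uniformly in $\sigma$.

\subsection{An integration by parts}
In the next lemma, the point is the factor $\delta$ in front of $\nm X_{Y^0}$.

\begin{lemma}\label{ibp}
Let $\theta\in H^2$ vanish on $\Gamma$, and let $Z=\partial_{x_i}+\delta\theta\partial_z$. Let $\psi\in H^1$, and let $X\in H^1$ be a vector field with $\dr X\in H^1$. Then
\[
\Bigl|\int\varrho\nabla\psi\cdot ZX\Bigr|\lesssim(1+\nm\theta_{H^2})\nm\psi_{H^1}
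\bigl(\delta\nm X_{Y^0}+\nm{\dr X}_{H^1}+\nm{X_3}_{H^{1/2}(\Gamma)}\bigr).
\]
\end{lemma}

\begin{proof}
For smooth functions, the bracket $[Z,X]=ZX-\delta(X\cdot\nabla\theta)e_3$ satisfies
\[
\dr[Z,X]=Z\dr X-\delta X\cdot\nabla\dz\theta .
\]
Its third component equals $\partial_{x_i}X_3-\delta X_3\partial_z\theta$ on $\Gamma$. Hence
\begin{align*}
\int\varrho\nabla\psi\cdot ZX={}&\delta\int\varrho\,\partial_z\psi\;X\cdot\nabla\theta+\delta\int\varrho\,\psi X\cdot\nabla\dz\theta-\int\varrho\,\psi\,Z\dr X\\
&+\Bigl[\int_{\mathbb T^2}\varrho\,\psi\,(\partial_{x_i}X_3-\delta X_3\partial_z\theta)\,dx\Bigr]_{z=0}^{z=1}.
\end{align*}
The first two terms are estimated by applying \eqref{p2} to $X\cdot\nabla\theta$ and to $\psi X$. The third is estimated using $H^2\subset L^\infty$. For the last one, the traces of $\psi$ and $\partial_z\theta$ lie in $H^{1/2}\subset L^4$.

To reach the stated regularity, first keep $\psi,\theta$ smooth and approximate $X$ in $H^1$, moving the tangent field $Z$ onto $\varrho\psi$ in the third term. Then approximate $\psi$ and $\theta$.
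\end{proof}

\section{Uniform stability}\label{S3}

This section contains the proof of Theorem~\ref{T1}. The three systems are treated together.

\subsection*{Step 1: a common form}
Each system can be written as
\begin{equation}\label{G}
\left\{\begin{aligned}
&\eps c^{-2}D_tp+\dr u=\eps f_1,\\
&\ab D_tu+\nabla q-\delta^{-1}b\,e_3=f_2,\\
&D_tb+\delta^{-1}N^2w=f_3,
\end{aligned}\right.\qquad p=\chi\eps q,
\end{equation}
with $\chi=1$ for \eqref{E} and $\chi=0$ otherwise. For \eqref{E} and \eqref{PI},
\begin{equation}\label{sources}
f_1=-\frac{p\dv u}{\bar\pi},\qquad f_2=\frac b\alpha\,(\sigma b\,e_3-\sigma\delta\nabla q),\qquad f_3=0 .
\end{equation}
For \eqref{AN}, throughout this section, $(\ab,\alpha,\varrho,N^2)$ stands for $(1,1,\ab\varrho,N^2/\ab)$. With this convention $f_1=f_2=0$ and $f_3=-\sigma N^2bw$. The preliminaries apply to these coefficients as well.

Since $w=0$ on $\Gamma$, we have $D_tb=0$ there. By (H2) and the vertical momentum equation,
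\begin{equation}\label{bc}
w=b=\partial_zq=0\quad\text{on }\Gamma\text{ at all times.}
\end{equation}
When $\chi=0$, the pressure solves the Neumann problem
\begin{equation}\label{Neumann}
\dr(\alpha^{-1}\nabla q)=\delta^{-1}\dz(b/\alpha)-\sum_{i,j}\partial_iu_j\,\partial_ju_i+(\log\varrho)''w^2 .
\end{equation}

\subsection*{Step 2: reduction to an a priori estimate}
We use the local theory for fixed parameters. If $U_0\in H^3$ satisfies $w_0|_\Gamma=0$ and (H3), and if $\alpha$ and $\pi$ are initially positive, there is a unique local solution in $C^0_tH^3$. It can be continued as long as its $H^3$ norm stays bounded and $\alpha,\pi$ stay away from zero.

For \eqref{E} this is Schochet's theorem \cite{S}, which also gives $\partial_t^kU\in C^0_tH^{3-k}$ for $k\le3$. Gravity is a term of order zero, and the proof for a bounded domain applies to $\mathbb D$.

For $\chi=0$ the classical construction for the Euler equations applies. Indeed, \eqref{Neumann} with $\partial_zq=\delta^{-1}b$ on $\Gamma$ puts the system in the form $D_t(u,b)=\mathcal F(u,b)$. On bounded subsets of $H^3$, the map $\mathcal F$ is bounded in $H^3$ and Lipschitz for the $H^2$ norm. One solves $D_t(\hat u,b)=\mathcal F(u,b)$, $u=\PP\hat u$, by iteration. Then $\hat u-u$ solves $\partial_tX+(1-\PP)(u\cdot\nabla X)=0$ with zero data, and so vanishes.

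Set $f^{(k)}=(\eps\partial_t)^kf$. For a solution on $[0,T_1]$ define
\[
\Omega=\sup_{[0,T_1]}\Bigl(\nm U_{Y^2}+\chi\sum_{k=1}^3\nm{U^{(k)}}_{H^{3-k}}\Bigr),\qquad
\eta=\delta+\kappa+\Lambda T_1 .
\]

\begin{proposition}\label{apriori}
There are a constant $c_0>0$, a constant $C_0$ and a nondecreasing function $C(\cdot)$, depending only on $M_0$, such that if $\Lambda T_1\le1$ and $\eps\Omega\le c_0$, then
\[
\Omega\le C_0+\sqrt\eta\;C(\Omega).
\]
\end{proposition}

The constant $c_0$ is chosen so that, in particular, $\alpha\ge1/4$ and $\pi\ge\bar\pi/2$. The equations show that the value of $\Omega$ for $T_1=0$ is bounded in terms of $M_0$, and we may assume that it is at most $C_0$.

Choose $\delta_0,\sigma_0$ and $T\le1$ so small that $3\eps C_0\le c_0$ and $\sqrt\eta\,C(3C_0)\le C_0$ whenever $T_1\le T/\Lambda$. As $\Omega$ is continuous in $T_1$, it cannot exceed $2C_0$ before that time. Together with \eqref{aux} below, this proves Theorem~\ref{T1}.

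In the rest of the section, $C_0$ denotes constants depending on $M_0$, and $C$ constants depending on $(M_0,\Omega)$. We write $O_E(r)$ for a function whose norm in $E$ is at most $Cr$ on $[0,T_1]$.

\subsection*{Step 3: time primitives}
We start with the source terms.

\begin{lemma}\label{src}
We have
\begin{equation}\label{aux}
\nm{\nabla p}_{H^2}+\nm{\dr u}_{H^2}+\nm w_{H^3}+\nm{\sigma\delta\nabla q}_{H^2}\le C,
\end{equation}
and $\nm{\delta\nabla q}_{H^2}\le C$ if $\chi=0$. The functions $f_1,f_2,\curl f_2$ are $O_{Y^1}(1)$, and $f_3=O_{Y^2}(1)$. Finally,
\begin{equation}\label{L2}
\nm{U(t)}_{L^2}\lesssim e^{Ct}\nm{U_0}_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\chi=1$. Since $\eps\le\delta$, we have $\eps D_tU=U^{(1)}+\eps u\cdot\nabla U=O_{H^2}(1)$. The equations \eqref{E} then bound $\nabla p$ and $\dr u$ in $H^2$, and $\sigma\delta q=\kappa p$.

Suppose $\chi=0$. The right-hand side of \eqref{Neumann} is $O_{H^1}(\delta^{-1})$, and $\nm{\alpha^{-1}-\ab^{-1}}_{H^2}\lesssim\eps\Omega\le c_0$. For small $c_0$, elliptic regularity gives $\delta\nabla q=O_{H^2}(1)$.

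In both cases $\dz w=\dr u-\dv_xv$ and $\nabla_xw$ are bounded in $H^2$, which completes \eqref{aux}. The bounds on the sources follow from Lemma~\ref{prod}, since $\curl\bigl((b/\alpha)\nabla q\bigr)=\nabla(b/\alpha)\times\nabla q$.

For \eqref{L2}, multiply \eqref{G} by $\varrho(q,u,nb)$ and integrate. The large terms cancel, and $|f_j|\le C|U|$ pointwise.
\end{proof}

Let $P$ be a differential operator of order at most one, with smooth coefficients depending on $z$. Then $[D_t,P]$ has order at most one, with coefficients bounded in $Y^1$. By Lemma~\ref{prod},
\begin{equation}\label{comm}
\nm{[D_t,P]f}_{Y^k}\le C\nm f_{Y^{k+1}}\qquad(k=0,1).
\end{equation}
Introduce the following quantities, all of which are $O_{Y^1}(1)$:
\begin{equation}\label{first}
\begin{aligned}
\theta&=-n\nabla_xb,&\qquad\phi&=\ab\bigl(\dz(nb)-\kappa c^{-2}p\bigr),\\
s&=\ab\nabla_xw-\partial_z(\ab v),&\omega&=\partial_{x_1}v_2-\partial_{x_2}v_1 .
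\end{aligned}
\end{equation}
The components of $(s,\ab\omega)$ are, up to sign and order, those of $\curl(\ab u)$. So \eqref{G}, \eqref{comm} and Lemma~\ref{src} give, modulo $O_{Y^1}(1)$,
\begin{equation}\label{prim}
D_t\theta\equiv\delta^{-1}\nabla_xw,\quad
D_t\phi\equiv\delta^{-1}\ab\dv_xv,\quad
D_ts\equiv\delta^{-1}\nabla_xb,\quad D_t\omega\equiv0 .
\end{equation}
For the second identity we used $\kappa c^{-2}D_tp=-\delta^{-1}\dr u+\kappa f_1$. Thus $\theta$, $\phi$ and $s$ are time primitives of horizontal derivatives of the solution.

We repeat the operation. Define $\wt u=(\wt v,\wt w)$ and $\wt b$ by
\begin{equation}\label{second}
\wt v=\dz(ns)+\chi\sigma c^{-2}\ab v,\qquad \wt w=-n\dv_xs,\qquad \wt b=\ab\dv_x\theta-\partial_z\phi .
\end{equation}
They are $O_{Y^0}(1)$, and they solve a system with the same large terms as the original one.

\begin{lemma}\label{key}
We have $\dr\wt u=\chi\sigma c^{-2}\ab\dv_xv$ and, modulo $O_{Y^0}(1)$,
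\begin{equation}\label{tilde}
D_t\wt u\equiv\frac{\nabla\phi+\wt b\,e_3}{\delta\ab},\qquad
D_t\wt b\equiv-\frac{N^2\wt w}{\delta},\qquad D_t\nabla\omega\equiv0 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is immediate from \eqref{second}. Next, $\chi\sigma q=\delta^{-1}\kappa p$. Hence \eqref{prim} and \eqref{comm} yield
\begin{align*}
D_t\wt v&\equiv\delta^{-1}\nabla_x\dz(nb)-\chi\sigma c^{-2}\nabla_xq=(\delta\ab)^{-1}\nabla_x\phi,\\
D_t\wt w&\equiv-\delta^{-1}n\Delta_xb=\delta^{-1}\dv_x\theta=(\delta\ab)^{-1}(\wt b+\partial_z\phi),\\
D_t\wt b&\equiv\delta^{-1}\bigl(\ab\Delta_xw-\partial_z(\ab\dv_xv)\bigr)=\delta^{-1}\dv_xs=-\delta^{-1}N^2\wt w .
\end{align*}
The equation for $\nabla\omega$ follows in the same way.
\end{proof}

\subsection*{Step 4: the slow components}
Two quantities evolve on the advective time scale: $\delta U$ at the top order, and the shear at the walls.

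\begin{lemma}\label{slow}
We have $\delta\nm U_{H^3}\le C\eta$.
\end{lemma}

\begin{proof}
Let $X=(\nabla b,\curl(\ab u))$. As in \eqref{prim},
\[
D_tX=\delta^{-1}\bigl(-\nabla(N^2w),\,\nabla b\times e_3\bigr)+O_{Y^1}(1).
\]
Both $\nabla w$ and $\nabla_xb$ are bounded in $H^2$, so $D_t(\delta X)=O_{H^2}(1)$. When we apply up to two derivatives, the commutators are sums of terms $\delta\nabla u\,\nabla^jX$ with $j\le2$, and $\delta\nabla^2u\,\nabla X$. They are $O_{L^2}(1)$ by \eqref{p1} and \eqref{p2}, since $\delta\nabla^2u=O_{H^1}(1)$.

Therefore \eqref{transport} gives $\delta\nm X_{H^2}\le C_0\delta+CT_1$. We conclude with \eqref{divcurl} and \eqref{aux}.
\end{proof}

\begin{lemma}\label{wall}
We have $\nm s_{H^{3/2}(\Gamma)}+\nm{\wt w}_{H^{1/2}(\Gamma)}\le C(\delta+\sigma)$.
\end{lemma}

\begin{proof}
Let $m$ be the trace of $\partial_z(\alpha v)$. Apply $\partial_z$ to the equation $D_t(\alpha v)+\nabla_xq=0$ and restrict to $\Gamma$. By \eqref{bc}, the pressure disappears and $\alpha$ is constant on each wall. Thus
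\begin{equation}\label{m}
(\partial_t+v\cdot\nabla_x)m+(\partial_zw)\,m+m\cdot\nabla_xv=(\partial_z\alpha)\,v\cdot\nabla_xv\quad\text{on }\Gamma .
\end{equation}
By \eqref{p1}, the traces of $U$ and $\nabla U$ are bounded in the algebra $H^{3/2}(\Gamma)$. In particular $v=O_{H^{5/2}(\Gamma)}(1)$ and $\partial_z\alpha=O_{H^{3/2}(\Gamma)}(\sigma)$.

The usual $H^{3/2}$ estimate for transport equations on $\mathbb T^2$ and (H2) give $\nm m_{H^{3/2}(\Gamma)}\le C(\delta+\sigma)$. It remains to note that $s=-m+v\,\partial_z(\alpha-\ab)$ on $\Gamma$, and that $\wt w=-n\dv_xs$.
\end{proof}

\subsection*{Step 5: the internal waves}

\begin{lemma}\label{internal}
Let $W=(\wt u,\wt b,\nabla\omega)$. Then $\nm W_{L^2}+\nm{\nabla_xW}_{L^2}\le C_0+C\sqrt\eta$.
\end{lemma}

\begin{proof}
Set $\mathcal E(W)=\frac12\int\varrho\,(\ab|\wt u|^2+n\wt b^2+|\nabla\omega|^2)$. By \eqref{tilde} and \eqref{transport},
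\[
\frac d{dt}\mathcal E(W)=\delta^{-1}\int\varrho\nabla\phi\cdot\wt u+O(1).
\]
Lemmas~\ref{key} and~\ref{wall} give
\begin{equation}\label{small}
\nm{\dr\wt u}_{H^1}+\nm{\wt w}_{H^{1/2}(\Gamma)}\le C(\delta+\sigma)\le C\Lambda\delta .
\end{equation}
After an integration by parts we obtain $\frac d{dt}\mathcal E(W)\le C\Lambda$.

We cannot apply $\partial_{x_i}$ to \eqref{tilde}, because the commutator $\partial_{x_i}w\,\partial_zW$ is not controlled. We use instead
\[
Z=\partial_{x_i}+\delta\theta_i\partial_z\qquad(i=1,2).
\]
Here $\theta_i=O_{H^2}(1)$ vanishes on $\Gamma$, and $Z$ is bounded from $Y^0$ to $L^2$. One has
\[
[D_t,Z]=\bigl(\delta D_t\theta_i-\partial_{x_i}w-\delta\theta_i\partial_zw\bigr)\partial_z-(Zv)\cdot\nabla_x .
\]
By the first identity in \eqref{prim}, the coefficient of $\partial_z$ is $O_{L^\infty}(\delta)$. So $[D_t,Z]$ is also bounded from $Y^0$ to $L^2$.

The commutators with the large terms are harmless. Indeed $\delta^{-1}Za=\theta_ia'$ for any coefficient $a(z)$, and by \eqref{p2},
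\[
\delta^{-1}(\nabla Z\phi-Z\nabla\phi)=\nabla\theta_i\,\partial_z\phi=O_{L^2}(1).
\]
This also shows that $Z\phi=O_{H^1}(1)$. Applying $Z$ to \eqref{tilde}, we find, modulo $O_{L^2}(1)$,
\[
D_tZ\wt u\equiv\frac{\nabla Z\phi+Z\wt b\,e_3}{\delta\ab},\qquad
D_tZ\wt b\equiv-\frac{N^2Z\wt w}\delta,\qquad D_tZ\nabla\omega\equiv0 .
\]
Consequently, by Lemma~\ref{ibp} with $\psi=Z\phi$, $X=\wt u$, and by \eqref{small},
\[
\frac d{dt}\mathcal E(ZW)=\delta^{-1}\int\varrho\nabla Z\phi\cdot Z\wt u+O(1)\le C\Lambda .
\]
Hence $\nm W_{L^2}^2+\nm{ZW}_{L^2}^2\le C_0+C\Lambda T_1$. Finally, Lemma~\ref{slow} gives
\[
\nm{ZW-\partial_{x_i}W}_{L^2}\le C\delta\nm U_{H^3}\le C\eta .\qedhere
\]
\end{proof}

\subsection*{Step 6: the acoustic waves}
Here $\chi=1$. System \eqref{E} has the symmetric form
\begin{equation}\label{sym}
A\,D_tU+\mathcal LU=(a\bar\pi'\bar\pi^{-1}pw,\,0,\,0),
\end{equation}
where $a=\bigl((\gamma-1)(\bar\pi+\eps p)\bigr)^{-1}$, $A=\operatorname{diag}(a,\alpha I_3,n)$ and
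\[
\mathcal LU=\bigl(\eps^{-1}\dr u,\ \eps^{-1}\nabla p-\delta^{-1}b\,e_3,\ \delta^{-1}w\bigr).
\]
The operator $\mathcal L$ is skew-symmetric in $L^2(\varrho\,dx\,dz)$ on the fields with $w|_\Gamma=0$. The matrix $A$ is a smooth function of $(z,\eps U)$, uniformly in $\sigma$, because $\alpha=\ab-\kappa\eps b$. We write $\bar A=\operatorname{diag}(c^{-2},\ab I_3,n)$ for its value at $U=0$.

\begin{lemma}\label{sound}
If $\chi=1$, then
\[
\sum_{k=1}^3\nm{U^{(k)}}_{H^{3-k}}+\nm{(\nabla p,\dr u)}_{H^2}\le C_0+C\sqrt\eta .
\]
\end{lemma}

\begin{proof}
The norm $\tn f=\sum_{k\le2}\nm{f^{(k)}}_{H^{2-k}}$ is an algebra norm, up to a constant. By the definition of $\Omega$ and Lemma~\ref{slow},
\begin{equation}\label{triple}
\tn U+\tn{U^{(1)}}+\tn{\eps D_tU}+\tn{\partial_tA}\le C,\qquad\tn{\eps\nabla U}\le C\eta .
\end{equation}
Apply $(\eps\partial_t)^k$, $1\le k\le3$, to \eqref{sym}. This operator commutes with $\mathcal L$ and preserves the boundary condition. The commutators are sums of the terms
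\[
(\partial_tA)^{(j-1)}(\eps D_tU)^{(k-j)},\qquad A\,u^{(j)}\cdot\nabla U^{(k-j)}\qquad(1\le j\le k).
\]
Each is a product of the type $H^{3-j}\cdot H^{j-1}\subset L^2$, except $u^{(3)}\cdot\nabla U$, for which we use $\nabla U=O_{L^\infty}(1)$. The differentiated right-hand side is also $O_{L^2}(1)$. The energy identity, justified for $k=3$ by difference quotients in $t$, gives
\begin{equation}\label{timeL2}
\nm{U^{(k)}}_{L^2}^2\le C_0+CT_1 .
\end{equation}

To recover the space derivatives, write \eqref{G} as
\begin{equation}\label{eG}
U^{(1)}=-\bigl(c^2\dr u,\ \ab^{-1}\nabla p,\ 0\bigr)+r .
\end{equation}
The remainder $r$ consists of $\kappa(0,\ab^{-1}b\,e_3,-N^2w)$ and of $\eps$ times the nonlinear terms. By \eqref{sources}, with $\sigma\delta q=\kappa p$, and by \eqref{triple}, we have $\tn r\le C\eta$.

Applying $(\eps\partial_t)^k$ to \eqref{eG} gives, for $k=0,1,2$,
\begin{equation}\label{rec}
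\nm{(\nabla p^{(k)},\dr u^{(k)})}_{H^{2-k}}\lesssim\nm{U^{(k+1)}}_{H^{2-k}}+C\eta .
\end{equation}
Applying $(\eps\partial_t)^{k-1}$ instead gives, for $k=1,2$,
\[
\nm{b^{(k)}}_{H^{3-k}}+\nm{\curl(\ab u^{(k)})}_{H^{2-k}}\le C\eta .
\]
By \eqref{divcurl}, for $k=1,2$,
\[
\nm{U^{(k)}}_{H^{3-k}}\lesssim\nm{U^{(k+1)}}_{H^{2-k}}+\nm{U^{(k)}}_{L^2}+C\eta .
\]
Starting from \eqref{timeL2}, we use this for $k=2$, then for $k=1$, and we finish with \eqref{rec} for $k=0$.
\end{proof}

\subsection*{Step 7: closing the estimates}
Write $\approx$ for equality up to a linear combination of $U$ and $\nabla U$ with smooth coefficients depending on $z$. With $\nabla_x^\perp=(-\partial_{x_2},\partial_{x_1})$, the definitions \eqref{first} and \eqref{second} give
\[
\Delta b\approx-\frac{\wt b}{\ab n},\qquad
\Delta u\approx-\frac{\wt u}{\ab n}+\nabla\dr u+(\nabla_x^\perp\omega,0).
\]
On $\Gamma$ we have $b=w=0$ and $\partial_z(\ab v)=-s$. The $H^2$ estimates for the Dirichlet and Neumann problems therefore yield
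\[
\nm U_{H^2}\lesssim\nm W_{L^2}+\nm{(\nabla p,\dr u)}_{H^1}+\nm s_{H^{1/2}(\Gamma)}+\nm U_{H^1}.
\]
By interpolation, the last norm can be replaced by $\nm U_{L^2}$. So \eqref{L2} and Lemmas~\ref{wall}, \ref{internal} and~\ref{sound} give $\nm U_{H^2}\le C_0+C\sqrt\eta$. (When $\chi=0$, both $p$ and $\dr u$ vanish.)

All the relations used here are linear and commute with $\nabla_x$. The same inequality applied to $\nabla_xU$ gives $\nm{\nabla_xU}_{H^2}\le C_0+C\sqrt\eta$. The other terms in $\Omega$ are bounded by Lemmas~\ref{slow} and~\ref{sound}. This proves Proposition~\ref{apriori} and Theorem~\ref{T1}.

\begin{remark}\label{walls}
Suppose that $U_0$ is fixed and that \eqref{bound} holds on a fixed time interval as $\sigma\le\delta\to0$, without the wall conditions on $b_0$ and $\partial_zv_0$.

Then $\partial_zq=\delta^{-1}b$ on $\Gamma$, so that $D_tm=-\delta^{-1}\nabla_xb+O(1)$ and $D_t\nabla_xb=O(1)$ there. As $m$ is bounded, $t|\nabla_xb_0|\le C(t^2+\delta)$ on $\Gamma$. Thus $b_0$ must be constant on each wall.

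Suppose further that $b_0|_\Gamma=0$. Take the trace of the equation for $\wt b$ in \eqref{tilde}, using $\nm f_{L^2(\Gamma)}\lesssim\delta^{-1/2}\nm f_{Y^0}$. It shows that $\dv_xs\to0$ in the sense of distributions on $(0,T)\times\Gamma$. By \eqref{m}, $m$ is equicontinuous in time, and so $\dv_x\partial_zv_0=0$ on $\Gamma$.
\end{remark}

\begin{remark}
For \eqref{AN}, the proof allows $\sigma=0$ and any smooth positive weight $\varrho$. Take $\varrho=1$ and rescale time. We obtain a lifespan $T/\delta$ for the inviscid Boussinesq equations with any profile $N(z)>0$ and data $\delta U_0$, where $U_0$ satisfies (H2) and (H3). Compare with \cite{DLS}, where long times are reached for constant~$N$.
\end{remark}

\section{The soundproof approximation}

We now prove Theorem~\ref{T2}. Set $e=\kappa+\sigma/\delta$. From here on, constants depend only on $M_0$, and $O(\cdot)$ without subscript refers to $L^2$.

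The field $\ab(u_0-\PP u_0)$ is the gradient of a function with zero normal derivative. Hence $\PP$ does not change the trace of $\partial_z(\ab v_0)$. The data of the soundproof models therefore satisfy (H2), with a larger $M_0$, and Theorem~\ref{T1} applies to all the solutions.

Pairs $(u,b)$ are given the norm defined by $\int\varrho(\ab|u|^2+nb^2)$. Let
\[
\Pi(u,b)=(\PP u,b),\quad L(u,b)=\bigl(-\PP(\ab^{-1}b\,e_3),\,N^2w\bigr),\quad Ju=(0,N^2w).
\]
The operator $L$ is bounded on $H^k$, and it is skew-symmetric on the range of $\Pi$.

For \eqref{PI}, Lemma~\ref{src} gives $f_2=O(\sigma)$. So $S^\flat=(u^\flat,b^\flat)$ satisfies $S^\flat=\Pi S^\flat$ and
\begin{equation}\label{flat}
\partial_tS^\flat+\delta^{-1}LS^\flat+\Pi(u^\flat\cdot\nabla S^\flat)=O(e).
\end{equation}
For \eqref{AN}, we first multiply the velocity by $\ab$, which changes it by $O_{W^{1,\infty}}(\sigma)$. Since $\ab=1+O(\sigma)$ and the time derivatives are $O(1/\delta)$, the resulting pair also satisfies \eqref{flat}. In both cases $S^\flat(0)=(\PP u_0,b_0)$.

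\begin{lemma}\label{corr}
Let $U$ solve \eqref{E} and let $S=(\PP u,b)$. There is $S'=\Pi S'$ such that $S'-S=O_{H^1}(\kappa)$ and
\[
\partial_tS'+\delta^{-1}LS'+\Pi(\PP u\cdot\nabla S')=O(e).
\]
\end{lemma}

\begin{proof}
Let $u^a=u-\PP u=\ab^{-1}\nabla\varphi$. We have $u^a\cdot\nabla u^a=\frac12\ab^{-1}\nabla|\nabla\varphi|^2+O(\sigma)$, so that $\PP(u^a\cdot\nabla u^a)=O(\sigma)$. Also $f_2=O(\kappa)$. Projecting \eqref{G}, we obtain
\begin{equation}\label{S}
\partial_tS+\delta^{-1}LS+\Pi(\PP u\cdot\nabla S)+\delta^{-1}Ju^a+B(S,u^a)=O(\kappa),
\end{equation}
where $B(S,\xi)=\Pi\bigl(\xi\cdot\nabla S+(\PP u\cdot\nabla\xi,0)\bigr)$. The bilinear map $B$ sends $H^1\times H^2$ to $L^2$ and $H^2\times H^2$ to $H^1$. The projected equations also give $\partial_tS=O_{H^1}(1/\delta)$.

The last two terms on the left of \eqref{S} are not small, but they are nearly time derivatives. Set
\[
\xi=-Rp,\qquad\xi'=RK(\ab u),
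\]
both bounded in $H^2$. Since $u^a=R(c^2\dr u)$, the pressure equation gives the first of the identities
\[
u^a=\eps\partial_t\xi+O_{H^2}(\eps),\qquad\xi=\eps\partial_t\xi'+O(\kappa).
\]
The second follows by applying $RK$ to $\nabla p=-\eps\partial_t(\ab u)+O(\kappa)$ and using $R1=0$. In view of \eqref{param} and $\eps\partial_tS=O_{H^1}(\kappa)$, we deduce
\begin{align*}
\delta^{-1}Ju^a&=\kappa\,\partial_tJ\xi+O(\kappa),\\
B(S,u^a)&=\eps\,\partial_tB(S,\xi)+O(\kappa),\\
\delta^{-1}L(\kappa J\xi)&=\sigma\,\partial_tLJ\xi'+O(\sigma/\delta).
\end{align*}
Now put
\[
S'=S+\kappa J\xi-\sigma LJ\xi'+\eps B(S,\xi).
\]
The operator $\delta^{-1}L$ maps the last two correctors to $O(\sigma/\delta)$ and $O(\kappa)$ respectively. So \eqref{S} becomes
\[
\partial_tS'+\delta^{-1}LS'+\Pi(\PP u\cdot\nabla S)=O(e).
\]
As $S'-S=O_{H^1}(\kappa)$, we may replace $\nabla S$ by $\nabla S'$.
\end{proof}

\begin{proof}[Proof of \eqref{err1}]
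The difference $X=S'-S^\flat$ lies in the range of $\Pi$, satisfies $X(0)=O(\kappa)$, and solves
\[
\partial_tX+\delta^{-1}LX+\Pi(\PP u\cdot\nabla X)=-\Pi\bigl((\PP u-u^\flat)\cdot\nabla S^\flat\bigr)+O(e).
\]
Since $S^\flat$ is uniformly Lipschitz, the right-hand side is $O(\nm X_{L^2}+e)$. The field $\PP u$ is bounded, tangent to $\Gamma$, and satisfies $\dr\PP u=0$. The energy identity and Gronwall's lemma give $X=O(e)$.
\end{proof}

\begin{proof}[Proof of \eqref{err2}]
Let $(u^\flat,b^\flat,q^\flat)$ be the solution of \eqref{PI}. Define $U^*=(p^*,u^*,b^\flat)$ by
\[
p^*=K\bigl(\kappa b^\flat e_3-\eps\ab\,u^\flat\cdot\nabla u^\flat\bigr),\qquad
u^*=u^\flat+\sigma RK(N^2w^\flat e_3).
\]
Then $U^*=(0,S^\flat)+O_{H^1}(\kappa)$, and $u^*$ is tangent to $\Gamma$. Applying $K$ to the momentum equation gives $\eps^{-1}\nabla p^*=\nabla q^\flat+O(\sigma)$. Since $\partial_tS^\flat=O_{H^1}(1/\delta)$ and $\sigma/\eps=\kappa/\delta$,
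\[
\partial_tp^*=-\frac\kappa\delta K(N^2w^\flat e_3)+O(\kappa)=-\eps^{-1}c^2\dr u^*+O(\kappa).
\]
Both $\partial_t(u^*-u^\flat)$ and $\delta^{-1}(u^*-u^\flat)$ are $O(\sigma/\delta)$. Altogether,
\[
\bar A(\partial_t+u^\flat\cdot\nabla)U^*+\mathcal LU^*=O(e).
\]
We have $A-\bar A=O_{L^\infty}(\eps)$ and $\partial_tU^*=O(1/\delta)$. Subtracting from \eqref{sym}, we find that $X=U-U^*$ satisfies
\[
A\,D_tX+\mathcal LX=O(\nm X_{L^2}+e).
\]
The energy identity gives $\nm{X(t)}_{L^2}\le C(\nm{X(0)}_{L^2}+e)$, which implies \eqref{err2}.
\end{proof}

\section{Sharpness of the exponent}

It remains to prove Theorem~\ref{T3}. We follow the phase of one internal mode in each of the two nonlinear flows.

Let $\langle U,U'\rangle=\int\varrho\,\bar AU\cdot\overline{U'}$. Let $(\nu_1,\Psi_1)$ and $(\nu_0,\Psi_0)$ be the compressible and pseudo-incompressible modes given by Lemma~\ref{mode}. Fix a nonzero function $\beta\ge0$ in $C_0^\infty(0,1)$, and take
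\[
U_0=(0,0,\lambda\beta(z)\cos x_1),\qquad 0<\lambda\le1 .
\]
The assumption $\sigma\ge\eps^{2/3}$ means that $\delta\le\sigma$. For small $\sigma$, Theorem~\ref{T1} therefore provides solutions $U$ of \eqref{E} and $U^\flat=(0,S^\flat)$ of \eqref{PI} on $[0,t_*]$, with $T$ and $M$ independent of $\lambda$. We decrease $T$ so that $c_*T<2\pi$, where $c_*$ is the constant in Lemma~\ref{mode}.

By \eqref{L2}, both solutions are $O_{L^2}(\lambda)$. By interpolation with \eqref{bound}, they are $O_{H^1}(\lambda^{1/2})$. The nonlinear terms of \eqref{G} are bounded pointwise by $C|U|(|U|+|\nabla U|)$, except for $f_2$ in the case of \eqref{PI}, which is $O(\sigma)$. They are thus $O_{L^1}(\lambda^{3/2}+\sigma)$.

Set $a_1=\langle U,\Psi_1\rangle$ and $a_0=\langle U^\flat,\Psi_0\rangle$. By skew-symmetry,
\[
|\dot a_j+i\delta^{-1}\nu_ja_j|\le C(\lambda^{3/2}+\sigma)\qquad(j=0,1).
\]
Lemma~\ref{mode} gives $a_1(0)=a_0(0)+O(\kappa)$ and $|a_0(0)|\ge c'\lambda$ for some $c'>0$. It also gives $(\nu_0-\nu_1)t_*/\delta=c_*T+O(\sigma)$. Therefore
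\[
|a_1(t_*)-a_0(t_*)|\ge c'\lambda\,|e^{ic_*T}-1|-C(\lambda^{3/2}+\kappa).
\]
On the other hand, $\Psi_0$ has no pressure component and its velocity lies in the range of $\PP$. Since $\Psi_1-\Psi_0=O(\kappa)$,
\[
|a_1-a_0|\le C\nm{(\PP u-u^\flat,b-b^\flat)}_{L^2}+C\kappa .
\]
We choose $\lambda$ small, and then $\sigma_1$ small. This proves Theorem~\ref{T3}.

\appendix
\section{The first internal mode}

The Sturm--Liouville problem below is the one on which the formal argument of \cite{K} rests. We need only its first eigenvalue.

\begin{lemma}\label{mode}
For small $\sigma$ and $\chi\in\{0,1\}$, the linearization of \eqref{G} at $U=0$ has a solution $e^{-i\nu_\chi t/\delta}\Psi_\chi$, with $\nu_\chi>0$ and $\Psi_\chi$ bounded in $C^\infty$, such that
\[
\Psi_1-\Psi_0=O(\kappa),\qquad\nu_0-\nu_1=c_*\sigma+O(\sigma^2),\qquad c_*>0 .
\]
The last component of $\Psi_0$ is $e^{ix_1}$ times a function of $z$ that converges, as $\sigma\to0$, to a function which is negative in $(0,1)$.
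\end{lemma}

\begin{proof}
Given $\nu>0$ and a function $y(z)$, put
\[
\tau=\chi\sigma\nu^2,\qquad Q=\frac{\nu\ab\,y'}{\varrho\,(1-\tau\ab/c^2)},
\]
and consider
\[
(p,v_1,v_2,w,b)=\Bigl(\chi\kappa Q,\ \frac Q{\nu\ab},\ 0,\ -\frac{iy}\varrho,\ -\frac{N^2y}{\nu\varrho}\Bigr)e^{ix_1-i\nu t/\delta},
\]
with $q=\delta^{-1}Q\,e^{ix_1-i\nu t/\delta}$. The linearized equations for $p$, $v$ and $b$ hold identically. The equation for $w$ and the boundary condition become
\[
-\Bigl(\frac{\ab\,y'}{\varrho\,(1-\tau\ab/c^2)}\Bigr)'+\frac\ab\varrho\,y=\nu^{-2}\frac{N^2}\varrho\,y,\qquad y(0)=y(1)=0 .
\]
Regard $(\sigma,\tau)$ as independent parameters near $(0,0)$. The first eigenvalue $E(\sigma,\tau)$ is positive and simple. It is smooth in $(\sigma,\tau)$, and so is its normalized eigenfunction $y$, which is positive in $(0,1)$. Differentiating the Rayleigh quotient shows that $\partial_\tau E>0$.

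Define $\nu_0$ by $\nu_0^{-2}=E(\sigma,0)$. By the implicit function theorem, the equation $\nu_1^{-2}=E(\sigma,\sigma\nu_1^2)$ has a solution that is smooth in $\sigma$, and
\[
\nu_1^{-2}-\nu_0^{-2}=\sigma\,\frac{\partial_\tau E(0,0)}{E(0,0)}+O(\sigma^2).
\]
This gives the expansion of $\nu_0-\nu_1$. The two modes differ by $O(\kappa)$ in the pressure and by $O(\sigma)$ in the other components.
\end{proof}

\end{document}
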